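\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\curv}{curv}
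\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Chern-Simons and Wess-Zumino-Witten theories for all Lie groups]
{The Chern-Simons to Wess-Zumino-Witten correspondence for arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the image of the correspondence from Chern-Simons theories to Wess-Zumino-Witten models for every Lie group $G$ and in every even dimension. If $G$ is connected, a two dimensional model lies in the image exactly when its holonomy obeys the Polyakov-Wiegmann formula. This criterion fails in every higher even dimension, already for compact simple groups. In dimension $2k-2$ the correct condition is a multiplicative structure of order $k$ for connected groups and of order $2k$ in general, and neither order can be lowered. We also describe the multiplicative bundle gerbes on non-compact groups, where a transgressive Dixmier-Douady class is no longer sufficient.
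\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{PW} Polyakov and Wiegmann computed how the Wess-Zumino action changes when two group valued fields are multiplied pointwise. Gaw\c{e}dzki \cite{Gaw} interpreted the exponentiated action as the holonomy of a Deligne class, and Felder, Gaw\c{e}dzki and Kupiainen \cite{FGK} found that for non-simply connected groups the product formula can acquire extra phases. Such groups also admit Wess-Zumino-Witten models with no Chern-Simons counterpart. Dijkgraaf and Witten \cite{DW} traced this to the failure of the transgression
\[
\tau: H^4(BG,\ZZ)\to H^3(G,\ZZ)
\]
to be surjective.

Carey, Johnson, Murray, Stevenson and Wang \cite{CJMSW} lifted $\tau$ to a map $\Psi$ from Deligne characteristic classes of $G$-bundles with connection to $H^2(G,\cD^2)$, and introduced multiplicative bundle gerbes. They take $G$ compact and semi-simple. Their Theorem 5.8 says that a bundle gerbe is multiplicative exactly when its Dixmier-Douady class lies in $\im\tau$. Their Theorem 5.9 says that multiplicativity also characterises $\im\Psi$. The latter has to be read up to a change of curving by a global 2-form (Remark \ref{rem:curving}).

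Waldorf \cite{Wal} defined connections on multiplicative bundle gerbes over any Lie group, built Chern-Simons actions from them, and showed that their holonomy obeys the Polyakov-Wiegmann formula. The closest result to ours is the converse proved by Gaw\c{e}dzki and Waldorf \cite{GW}: on a compact simple group, that formula is the only obstruction to a multiplicative structure. For non-compact groups, multiplicative structures without connection are governed by smooth group cohomology \cite{Bry,WW}, which Wockel \cite{Woc} showed how to compute in the semi-simple case. They need not admit connections; see T\'ellez-Dom\'{\i}nguez \cite{TD}.

In this paper we drop every hypothesis on $G$, as well as the restriction on the dimension. For $k\ge2$ let $CS_k(G)$ be the group of Chern-Simons theories of dimension $2k-1$, so that the correspondence is a map
\[
\Psi: CS_k(G)\longrightarrow H^{2k-2}(G,\cD^{2k-2}).
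\]
We say that a Deligne class is {\it multiplicative of order $j$} if its holonomy extends, with the curvature prescribed by an invariant polynomial, over the part of the bar construction built from $G,G^2,\dots,G^j$ (Definition \ref{def:order}). Order one is a condition on the curvature, and order two is the Polyakov-Wiegmann formula. Our main results are the following (Theorems \ref{thm:PW} and \ref{thm:disconnected}; Theorems \ref{thm:order} and \ref{thm:sharp}; Theorem \ref{thm:DD}).

\begin{enumerate}
\item {\sl For any connected Lie group $G$, a class in $H^2(G,\cD^2)$ lies in $\im\Psi$ if and only if its holonomy obeys the Polyakov-Wiegmann formula for some invariant symmetric bilinear form on $\g$. For disconnected $G$ there are two further obstructions, carried by the homology of $\pi_0(G)$.}
\item {\sl For any Lie group $G$ and any $k\geq2$, a class in $H^{2k-2}(G,\cD^{2k-2})$ lies in $\im\Psi$ if and only if it is multiplicative of order $2k$. For connected $G$ order $k$ suffices. Both orders are optimal for every $k$.}
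\item {\sl For connected $G$, the Dixmier-Douady classes of multiplicative bundle gerbes contain those of $\im\Psi$ with finite index. Their rank is the number of simple ideals of $\g/\operatorname{rad}\g$ not isomorphic to $\mathfrak{sl}_2(\RR)$. This can be less than the rank of $\im\tau$.}
\end{enumerate}

One might hope that the first statement holds in all dimensions. For simply connected groups we prove it in dimensions $2,4,6$ and $8$, and show that it fails in dimension $10$. In each even dimension from $4$ on we give a counterexample of the form $SU(N)/\ZZ_\ell$.

Sections \ref{sec:Deligne} and \ref{sec:Psi} translate Chern-Simons theories and the map $\Psi$ into differential characters on the bar complex. This translation is assembled from known ingredients \cite{BSS,CS,Dup,FH}, and other versions of it appear in \cite{BNV,FSS,Wal}. The filtration by order follows Stasheff's treatment of higher homotopy associativity \cite{Sta}. We prove the criteria in Sections \ref{sec:order} and \ref{sec:PW}, treat bundle gerbes without connection in Section \ref{sec:gerbes}, and construct the examples showing optimality in Section \ref{sec:sharp}.

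\section{Deligne characteristic classes and the bar complex}\label{sec:Deligne}

Lie groups are real and finite dimensional, with at most countably many components. We fix $k\ge2$ and write $I^k(G)$ for the $G$-invariant real polynomials of degree $k$ on $\g$. All factors of $2\pi$ are absorbed into the polynomial. Chains are smooth singular chains with integer coefficients.

We identify $\xi\in H^n(M,\cD^n)$ with its Cheeger-Simons character \cite{CS}. This is a homomorphism $\hol_\xi$ from $n$-cycles to $\RR/\ZZ$ such that $\hol_\xi(\partial x)=\int_x\curv\xi$ for a closed $(n+1)$-form $\curv\xi$. The characteristic class of $\xi$ is $c(\xi)\in H^{n+1}(M,\ZZ)$.

\begin{definition}(Cf. \cite{CJMSW})
A {\it Chern-Simons theory} of dimension $2k-1$ assigns a class $d(P,A)\in H^{2k-1}(M,\cD^{2k-1})$ to each isomorphism class of principal $G$-bundles $P\to M$ with connection $A$, compatibly with pull-back. These theories form the group $CS_k(G)$.
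\end{definition}

Characters make sense on any chain complex $C$. Let $\omega:C_{n+1}\to\RR$ be a homomorphism vanishing on boundaries. A {\it character with curvature $\omega$} is a homomorphism $\chi:Z_n(C)\to\RR/\ZZ$ with $\chi(\partial x)=\omega(x)$ modulo $\ZZ$.

\begin{lemma}\label{lem:extend}
Let $\chi'$ be a character with curvature $\omega$ on a subcomplex $C'\subset C$. It extends to a character with curvature $\omega$ on $C$ if and only if the homomorphism
\[
o:H_{n+1}(C/C')\to\RR/\ZZ,\qquad o[x]=\omega(x)-\chi'(\partial x),
\]
is zero. The extension is unique if $H_n(C/C')=0$. In particular, taking $C'=0$, a character with curvature $\omega$ exists if and only if $\omega$ has integer periods.
\end{lemma}

\begin{proof}
The formula for $o$ vanishes on $C'$ and on boundaries, so $o$ is well defined. On $Z_n(C')+\partial C_{n+1}$ an extension must send $z+\partial x$ to $\chi'(z)+\omega(x)$, and this rule is consistent exactly when $o=0$. It then extends to $Z_n(C)$ because $\RR/\ZZ$ is divisible. If $H_n(C/C')=0$, that subgroup is already all of $Z_n(C)$.
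\end{proof}

Consider the simplicial manifold $BG_\bullet=\{G^p\}$ with its usual face maps $d_i$. Put $\delta_*=\sum(-1)^id_{i*}$ on chains and $\delta=\sum(-1)^id_i^*$ on forms. The groups $C_q(G^p)$ form a double complex with total differential $\delta_*+(-1)^p\partial$, dual to $D=\delta+(-1)^pd$ on forms.

Let $\cC$ be the quotient of the total complex by the column $p=0$ and by those simplices in $G^p$ which have a component constant at $1$. Let $\cC^{(j)}$ be the subcomplex formed by the columns $p\le j$, and put $\cC^{(\infty)}=\cC$. We use the following standard facts \cite{Seg,BSS}.
\begin{itemize}
\item The complex $\cC$ computes the reduced homology of $BG$, and $\cC^{(j)}$ computes that of the $j$-th stage $B_jG$ of the bar construction. The inclusion of $B_1G=\Sigma G$ induces $\tau$.
\item The $p$-th column computes the reduced homology of the smash power $G^{\wedge p}$.
\item The space $B_jG$ is built from a point by attaching $j$ cones in succession. Hence a product of $j+1$ cohomology classes of positive degree vanishes on it.
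\end{itemize}

Let $\Phi\in I^k(G)$, and let $A_0,\dots,A_p$ be connections on one $G$-bundle. Following Bott \cite{Bott1}, define a $(2k-p)$-form on the base by
\[
\int_x\Phi[A_0,\dots,A_p]=\int_{\Delta^p\times x}\Phi\bigl(F_{\sum t_iA_i}\bigr).
\]
It vanishes if $p>k$, since each factor of $F$ contains at most one $dt_i$. It also vanishes if two of the $A_i$ coincide. Stokes' theorem gives
\begin{equation}\label{eq:Stokes}
\sum_i(-1)^i\Phi[A_0,\dots,\widehat{A_i},\dots,A_p]+(-1)^p\,d\Phi[A_0,\dots,A_p]=0.
\end{equation}

The trivial bundle over $G^p$ has sections $e_i=e_0g_1\cdots g_i$ for $0\le i\le p$. Let $\nabla_i$ be the flat connection for which $e_i$ is parallel, and put
\[
\omega_p=\omega_p(\Phi)=\Phi[\nabla_0,\dots,\nabla_p]\in\Omega^{2k-p}(G^p),\qquad \omega_\Phi=(\omega_1,\dots,\omega_k).
\]
These are the Bott-Shulman-Stasheff forms. By \eqref{eq:Stokes} we have $D\omega_\Phi=0$. Also $\omega_p$ vanishes on the submanifolds $g_i=1$, so $\omega_\Phi$ is a cocycle on $\cC$.

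Write $\theta=g^{-1}dg$ and $\bar\theta=dg\,g^{-1}$. For $p=1$ the interpolating connection is $(1-t)\theta$ in the gauge $e_1$. Its curvature is $-dt\wedge\theta-\frac12t(1-t)[\theta,\theta]$, so $\omega_1$ is a non-zero constant times the Cartan form $\Phi(\theta,[\theta,\theta],\dots,[\theta,\theta])$. For $p=2$ the connection in the gauge $e_1$ is $t_0\theta_1-t_2\bar\theta_2$. When $k=2$ and $\Phi(X)=\frac12b(X,X)$, this gives
\begin{equation}\label{eq:forms}
\omega_1=\tfrac1{12}\,b(\theta\wedge[\theta,\theta]),\qquad \omega_2=-\tfrac12\,b(\theta_1\wedge\bar\theta_2).
\end{equation}

The cycles of degree $2k-1$ in $\cC^{(1)}$ are identified with the $(2k-2)$-cycles of $G$, and the differential on $\cC^{(1)}$ is $-\partial$. So a character on $\cC^{(1)}$ with curvature $\omega_\Phi$ is a Deligne class on $G$ with curvature $-\omega_1$.

\begin{definition}\label{def:order}
For $1\le j\le\infty$, a {\it multiplicative structure of order $j$} is a pair $(\Phi,\chi)$, where $\Phi\in I^k(G)$ and $\chi$ is a character on $\cC^{(j)}$ with curvature $\omega_\Phi$. These pairs form a group $\cM_j(G)$. A class $\xi\in H^{2k-2}(G,\cD^{2k-2})$ is {\it multiplicative of order $j$} if it is the restriction to $\cC^{(1)}$ of such a $\chi$.
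\end{definition}

We now attach a Chern-Simons theory to $(\Phi,\chi)\in\cM_\infty(G)$. Let $\pi:P\to M$ be a $G$-bundle with connection $A$. The fibre products $P^{[p+1]}$ form a simplicial manifold $P_\bullet$. There is a simplicial map $\hat g:P_\bullet\to BG_\bullet$ given by $\hat g(e_0,\dots,e_p)=(g_1,\dots,g_p)$, where $e_i=e_{i-1}g_i$.

The pull-back of $P$ to $P^{[p+1]}$ carries $A$ and the flat connections $\nabla_0,\dots,\nabla_p$ of its tautological sections. Put $\eta_p=\Phi[A,\nabla_0,\dots,\nabla_p]$ and $\eta=(\eta_p)_{p\ge0}$. Then \eqref{eq:Stokes} reads
\begin{equation}\label{eq:eta}
D\eta=\hat g^*\omega_\Phi-\pi^*\Phi(F_A).
\end{equation}

Every simplex in $M$ lifts to $P$. Hence the projection $\pi_*$ from the total chain complex of $P_\bullet$ to $C_*(M)$ is surjective with acyclic kernel. In homology, $\hat g_*\pi_*^{-1}$ is induced by the classifying map of $P$. Every $(2k-1)$-cycle of $M$ is $\pi_*x$ for a cycle $x$, and we set
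\begin{equation}\label{eq:CS}
\hol_{d(P,A)}(\pi_*x)=\chi(\hat g_*x)-\int_x\eta .
\end{equation}
If $x$ is the boundary of $y$, then by \eqref{eq:eta} the right side equals $\int_{\pi_*y}\Phi(F_A)$. So \eqref{eq:CS} is independent of the lift $x$ and defines a Deligne class with curvature $\Phi(F_A)$. It is natural in $(P,A)$.

\begin{proposition}\label{prop:CS}
For every Lie group $G$, formula \eqref{eq:CS} defines an isomorphism $\cM_\infty(G)\cong CS_k(G)$.
\end{proposition}

\begin{proof}
We use the theorem of Freed and Hopkins \cite{FH}: for a group with finitely many components, every $2k$-form naturally associated to connections is $\Phi(F_A)$ for a unique invariant polynomial $\Phi$. Given $d\in CS_k(G)$, apply this to the curvature of $d$ on bundles induced from the identity component. The resulting formula $\curv d(P,A)=\Phi(F_A)$ holds in every local trivialisation of every $G$-bundle. Constant changes of trivialisation then show that $\Phi\in I^k(G)$.

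The space $BG$ has the homotopy type of a countable CW complex, and each skeleton has the homotopy type of an open set in a Euclidean space. So for each $r$ there is a smooth $G$-bundle $E_r\to M_r$ whose classifying map is $r$-connected. Every bundle over a manifold of dimension less than $r$ is pulled back from $E_r$.

Take $r>2k$. By \eqref{eq:eta}, the periods of $\omega_\Phi$ are the periods of $\curv d(E_r,A)$, and so they are integers. Lemma \ref{lem:extend} gives a character with curvature $\omega_\Phi$. After subtracting the corresponding theory, it remains to treat $\Phi=0$.

In that case $d(P,A)\in H^{2k-1}(M,\RR/\ZZ)$. This class does not depend on $A$, as one sees by joining two connections over $M\times\RR$. For $r>2k$ the bundle $E_r$ therefore gives an element
\[
\chi\in H^{2k-1}(M_r,\RR/\ZZ)=H^{2k-1}(BG,\RR/\ZZ).
\]
It is independent of $r$, because $E_r$ is pulled back from $E_{r'}$ for all large $r'$. By naturality, $\chi$ is the unique class whose pull-back by each classifying map is $d(P,A)$. This is \eqref{eq:CS} for $\Phi=0$.
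\end{proof}

\section{The correspondence in every dimension}\label{sec:Psi}

Let $\cP\to S^1\times G$ be the quotient of $\RR\times G\times G$ by $(t,g,h)\sim(t+1,g,gh)$, with $G$ acting on $h$ from the right. Up to the orientation of the circle, this is the canonical bundle of \cite[Section 3]{CJMSW}, written so as to allow disconnected $G$.

The maps $s_t(g)=[t,g,1]$ form a section $s$ over $[0,1]\times G$, and $s_0=s_1g$. Choose a function $f$ equal to $1$ near $0$ and to $0$ near $1$. Let $\bA$ be the connection on $\cP$ with $s^*\bA=f(t)\theta$.

\begin{definition}
The {\it correspondence} $\Psi:CS_k(G)\to H^{2k-2}(G,\cD^{2k-2})$ is given by $\Psi(d)=\int_{S^1}d(\cP,\bA)$, that is,
\[
\hol_{\Psi(d)}(z)=\hol_{d(\cP,\bA)}(S^1\times z).
\]
\end{definition}

Using another connection on $\cP$ would change $\Psi(d)$ by a global form depending only on the polynomial of $d$. The next result shows that $f$ plays no role.

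\begin{proposition}\label{prop:Psi}
If $d$ corresponds to $(\Phi,\chi)\in\cM_\infty(G)$, then $\Psi(d)$ is the restriction of $\chi$ to $\cC^{(1)}$.
\end{proposition}

\begin{proof}
For a $(2k-2)$-cycle $z$ in $G$, put $x_0=s_*([0,1]\times z)$ in $\cP$ and $x_1=(s_1,s_0)_*z$ in $\cP^{[2]}$. Then
\[
\partial x_0=s_{1*}z-s_{0*}z=-\delta_*x_1 .
\]
So $x=x_0+x_1$ is a cycle. It satisfies $\pi_*x=S^1\times z$ and $\hat g_*x=z$. By \eqref{eq:CS} it suffices to show that $\int_x\eta=0$.

The integral of $\eta_0$ over $x_0$ is that of $\Phi(F_{u\theta})$ over $\Delta^1\times[0,1]\times z$, where $u=t_0f(t)$. The two parameters enter only through the single function $u$, so this integral vanishes. The section $s_1$ is parallel for $\bA$. Hence $\bA=\nabla_0$ along $(s_1,s_0)$, and $\eta_1$ vanishes on $x_1$.
\end{proof}

\begin{remark}\label{rem:curving}
For compact $G$, Proposition \ref{prop:CS} shows that $CS_2(G)$ is countable. Multiplicativity in the sense of \cite{CJMSW} concerns only the underlying bundle gerbe, so it survives the addition of any 2-form to the curving. Thus \cite[Theorem 5.9]{CJMSW} can hold only as a description of $\im\Psi+\Omega^2(G)$. We describe $\im\Psi$ itself in the next two sections, and return to the weaker statement in Section \ref{sec:gerbes}.
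\end{remark}

\section{Multiplicative structures of finite order}\label{sec:order}

By Propositions \ref{prop:CS} and \ref{prop:Psi}, the image of $\Psi$ consists of the classes which are multiplicative of infinite order. We now bound the order that is needed.

\begin{theorem}\label{thm:order}
Let $G$ be a Lie group and $k\geq2$. Put
\[
j=\begin{cases}
2k&\text{in general,}\\
k&\text{if $G$ is connected,}\\
\lfloor k/2\rfloor&\text{if $G$ is connected and simply connected.}
\end{cases}
\]
Then restriction is an isomorphism $CS_k(G)\cong\cM_j(G)$. A class in $H^{2k-2}(G,\cD^{2k-2})$ lies in $\im\Psi$ if and only if it is multiplicative of order $j$.
\end{theorem}

\begin{proof}
The reduced homology of $G$ vanishes below degree $n$, where $n=0,1,3$ in the three cases. For the last case we use $\pi_2(G)=0$. By the K\"unneth theorem the reduced homology of $G^{\wedge p}$ vanishes below degree $np$. So the $p$-th column of $\cC$ contributes only in total degrees at least $(n+1)p$. It follows that
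\[
H_i(\cC/\cC^{(j)})=0\qquad\text{for } i<(n+1)(j+1).
\]
In each case $(n+1)(j+1)>2k$. By Lemma \ref{lem:extend}, every character on $\cC^{(j)}$ with curvature $\omega_\Phi$ extends uniquely to $\cC$. Now apply Propositions \ref{prop:CS} and \ref{prop:Psi}.
\end{proof}

Order two can be read off from the holonomy. We say that $\xi$ obeys the {\it Polyakov-Wiegmann formula} for $\Phi$ if
\begin{equation}\label{eq:PWk}
\hol_\xi(\delta_*z)=\int_z\omega_2(\Phi)\quad\text{modulo }\ZZ
\end{equation}
for all $(2k-2)$-cycles $z$ in $G\times G$.

\begin{lemma}\label{lem:two}
A class $\xi$ underlies a multiplicative structure of order two with polynomial $\Phi$ if and only if it obeys \eqref{eq:PWk}.
\end{lemma}

\begin{proof}
A cycle $z$ in the second column has total boundary $\delta_*z$, so \eqref{eq:PWk} is necessary.

Conversely, applying \eqref{eq:PWk} to boundaries gives $\delta\curv\xi=d\omega_2=-\delta\omega_1$. Now a form $\alpha$ on $G$ of degree $n\ge2$ with $\delta\alpha=0$ must vanish. Indeed, evaluating $\delta\alpha$ at $(g,1)$ on $(X_1,0),\dots,(X_{n-1},0),(0,Y)$ gives $\alpha_g(X_1,\dots,X_{n-1},gY)=0$. Hence $\curv\xi=-\omega_1$, and $\xi$ is a character on $\cC^{(1)}$ with curvature $\omega_\Phi$.

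The group $H_{2k}(\cC^{(2)}/\cC^{(1)})=H_{2k-2}(G\wedge G)$ is generated by cycles $z$ in $G\times G$. On such a cycle the obstruction of Lemma \ref{lem:extend} is $\int_z\omega_2-\hol_\xi(\delta_*z)$, which is zero.
\end{proof}

\begin{corollary}\label{cor:sc}
Let $G$ be connected and simply connected, and let $2k-2\le8$. Then $\im\Psi$ consists of the classes which obey the Polyakov-Wiegmann formula for some $\Phi\in I^k(G)$.
\end{corollary}

\begin{proof}
Here $\lfloor k/2\rfloor\le2$, so Theorem \ref{thm:order} and Lemma \ref{lem:two} apply.
\end{proof}

\section{Two dimensional Wess-Zumino-Witten models}\label{sec:PW}

In this section $k=2$ and $\Phi(X)=\frac12b(X,X)$. We put $\Hol_\xi=\exp(2\pi i\hol_\xi)$. By \eqref{eq:forms}, the identity \eqref{eq:PWk} on a closed oriented surface is the classical formula
\begin{equation}\label{eq:PW}
\Hol_\xi(\sigma_1\sigma_2)=\Hol_\xi(\sigma_1)\Hol_\xi(\sigma_2)\exp\Bigl(\pi i\int_\Sigma b(\sigma_1^*\theta\wedge\sigma_2^*\bar\theta)\Bigr),
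\end{equation}
where $\sigma_1,\sigma_2:\Sigma\to G$ are smooth.

Conversely, \eqref{eq:PW} for all $\Sigma,\sigma_1,\sigma_2$ implies \eqref{eq:PWk}. Applied to spheres bounding small balls it gives $\delta\curv\xi=d\omega_2$, so \eqref{eq:PWk} holds on boundaries. Moreover every class in $H_2(G\times G)$ is represented by a smooth map from a closed oriented surface.

\begin{theorem}\label{thm:PW}
Let $G$ be a connected Lie group with maximal compact subgroup $K$. A class $\xi\in H^2(G,\cD^2)$ lies in $\im\Psi$ if and only if it obeys \eqref{eq:PW} for some invariant symmetric bilinear form $b$ on $\g$. For a given $b$, such a class exists if and only if
\begin{equation}\label{eq:even}
\tfrac12b(X,X)\in\ZZ\qquad\text{for all }X\in\fk\text{ with }\exp X=1.
\end{equation}
It is then unique, and it is the image of the unique Chern-Simons theory with form $b$.
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{thm:order} and Lemma \ref{lem:two}. The same results show that the classes obeying \eqref{eq:PW} for $b$ are the images of the theories with form $b$.

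The space $BG$ is simply connected and $\pi_3(BG)=\pi_2(G)=0$. So $H_3(BG,\ZZ)=0$ by the Hurewicz theorem, and there is at most one character on $\cC$ with curvature $\omega_\Phi$. One exists exactly when $\omega_\Phi$ has integer periods. This can be tested on $BK\simeq BG$. By \cite[Theorem 6]{Hen}, the group $H^4(BK,\ZZ)$ consists of the invariant forms on $\fk$ which satisfy \eqref{eq:even}.
\end{proof}

For a general group put $\Gamma=\pi_0(G)$. It acts on $\Pi=\pi_1(G,1)$ by conjugation.

\begin{theorem}\label{thm:disconnected}
Let $G$ be any Lie group, and suppose that $\xi\in H^2(G,\cD^2)$ obeys \eqref{eq:PW} for $b$. The pair $(\xi,b)$ determines a character $o_3$ of $H_2(\Gamma,\Pi)$. When $o_3=0$ it also determines a character $o_4$ of a subgroup of $H_4(\Gamma,\ZZ)$. The class $\xi$ is the image of a Chern-Simons theory with form $b$ if and only if both characters vanish.
\end{theorem}

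\begin{proof}
By Lemma \ref{lem:extend} the full obstruction is a character $o$ of $H_4(\cC/\cC^{(1)})$. Filter this complex by columns. The terms of total degree four are $E_{2,2}$, $E_{3,1}$ and $E_{4,0}$. By Lemma \ref{lem:two}, $o$ vanishes on $E^\infty_{2,2}$. It therefore induces a character $o_3$ of $E^\infty_{3,1}$ and, if $o_3=0$, a character $o_4$ of $E^\infty_{4,0}$. It is zero exactly when both are.

As the first column is absent, $E^\infty_{3,1}$ is a quotient of $E^2_{3,1}$. Also $E^\infty_{4,0}$ is a subgroup of $E^2_{4,0}=H_4(\Gamma,\ZZ)$. It remains to identify $E^2_{3,1}$, the third homology group of the complex $p\mapsto H_1(G^p)$.

Write $G^p=G\backslash G^{p+1}$, so that the face maps delete coordinates. This gives a short exact sequence of complexes
\[
0\to\ZZ[\Gamma^{p+1}]\otimes_\Gamma\Pi\to\ZZ[\Gamma^{p+1}]\otimes_\Gamma\Pi^{p+1}\to H_1(G^p)\to0,
\]
whose first map is the diagonal. The left complex computes $H_*(\Gamma,\Pi)$. In the $i$-th summand of the middle complex, translate the $i$-th entry of $\Gamma^{p+1}$ to $1$. This identifies the middle complex with $X\otimes\Pi\otimes X$, where $X$ is the augmented standard complex $\{\ZZ[\Gamma^n]\}_{n\ge0}$. Since $X$ is contractible, $E^2_{3,1}\cong H_2(\Gamma,\Pi)$.
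\end{proof}

For example, the Polyakov-Wiegmann formula suffices whenever the identity component is simply connected and $\Gamma$ is cyclic.

\section{Multiplicative bundle gerbes on non-compact groups}\label{sec:gerbes}

We keep $k=2$. A {\it multiplicative bundle gerbe} in the sense of \cite{CJMSW} is a simplicial bundle gerbe on $BG_\bullet$, with no condition on connections. These are classified by $H^3(BG_\bullet,\underline{U(1)})$ \cite[Proposition 5.3]{CJMSW}. The exponential sequence gives the exact sequence of \cite{Bry,WW},
\[
H^3(BG_\bullet,\underline{U(1)})\to H^4(BG,\ZZ)\xrightarrow{\ \kappa\ }H^4_{\rm sm}(G,\RR),
\]
whose last term is smooth group cohomology. If the real class of $\phi$ is represented by a $D$-closed form on $BG_\bullet$, then $\kappa(\phi)$ is represented by its component in $\Omega^0(G^4)$. The Dixmier-Douady classes of multiplicative bundle gerbes therefore form the group
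\[
L_{\rm mult}(G)=\tau(\ker\kappa).
\]

Put $L_{CS}(G)=c(\im\Psi)$. A character on $\cC$ with curvature $\omega_\Phi$ has a characteristic class in $H^4(BG,\ZZ)$. As on a manifold \cite{CS}, every integral lift of $[\omega_\Phi]$ occurs in this way. By Proposition \ref{prop:Psi}, $L_{CS}(G)$ is thus the image under $\tau$ of the integral classes whose real class has the form $[\omega_\Phi]$. Since $\omega_4=0$, we have
\[
L_{CS}(G)\subset L_{\rm mult}(G)\subset\im\tau .
\]
Theorems 5.8 and 5.9 of \cite{CJMSW}, the latter read as in Remark \ref{rem:curving}, say that these three groups coincide for compact semi-simple $G$.

The next lemma can also be approached through Wockel's description of $\kappa$ \cite{Woc}. We give a proof which allows an infinite centre.

\begin{lemma}\label{lem:ss}
If $G$ is connected and semi-simple, then the real class of every element of $\ker\kappa$ is $[\omega_\Phi]$ for some $\Phi\in I^2(G)$.
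\end{lemma}

\begin{proof}
We use Bott's theorem \cite{Bott2} that the $p$-th cohomology of $(\Omega^q(G^\bullet),\delta)$ is $H^{p-q}_{\rm sm}(G,S^q\g^*)$.

For $(p,q)=(3,1)$ this group is $H^2_{\rm sm}(G,\g^*)$. By the van Est isomorphism \cite{HM} it equals the relative Lie algebra cohomology $H^2(\g,\fk;\g^*)$, where $K$ is a maximal compact subgroup. This vanishes, because the Casimir element acts on $\g^*$ as the identity and Whitehead's homotopy preserves relative cochains.

For $(p,q)=(2,2)$ the group is isomorphic to $I^2(G)$, and we claim that the forms $\omega_2(\Phi)$ span it. Evaluated at $(1,1)$ on $(X,0),(0,Y)$, the form $\omega_2$ gives $-\frac12b(X,Y)$, whereas any $\delta\beta$ gives an antisymmetric expression. So $\Phi\mapsto[\omega_2(\Phi)]$ is injective, and the claim follows by counting dimensions.

Now represent the given class by $(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$ with $\alpha_p\in\Omega^{4-p}(G^p)$. By subtracting $D$-exact forms we can remove $\alpha_4$, since the class is in $\ker\kappa$. We can then remove $\alpha_3$, and then arrange that $\alpha_2=\omega_2(\Phi)$. Finally $\delta(\alpha_1-\omega_1)=0$, so $\alpha_1=\omega_1$ as in the proof of Lemma \ref{lem:two}.
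\end{proof}

\begin{theorem}\label{thm:DD}
Let $G$ be a connected Lie group with maximal compact subgroup $K$. Let $r$ be the number of simple ideals of $\g/\operatorname{rad}\g$ not isomorphic to $\mathfrak{sl}_2(\RR)$.
\begin{enumerate}
\item Both $L_{CS}(G)$ and $L_{\rm mult}(G)$ have rank $r$, so the first has finite index in the second. The rank of $\im\tau$ is the number of simple ideals of $\fk$.
\item If $G$ is compact, or semi-simple, or simply connected, then $L_{CS}(G)=L_{\rm mult}(G)$. A bundle gerbe on $G$ is then multiplicative if and only if it has a connection and curving obeying \eqref{eq:PW}. Equivalently, its Dixmier-Douady class is the transgression of an invariant form on $\g$ satisfying \eqref{eq:even}.
\end{enumerate}
\end{theorem}

\begin{proof}
The ring $H^*(BG,\RR)=H^*(BK,\RR)$ is polynomial. Evaluation on $\pi_4(BG)=\pi_3(G)$ therefore gives a surjection
\[
e:H^4(BG,\RR)\to\Hom(\pi_3G,\RR)
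\]
whose kernel consists of the decomposable classes. The map $e$ factors through $\tau$, and $\tau$ kills decomposables. So we may compute ranks using $e$. The rank of $\pi_3(G)$ is the number of simple ideals of $\fk$, which settles the claim about $\im\tau$.

Let $\fs=\bigoplus\fs_i$ be a Levi subalgebra, decomposed into simple ideals, and let $S=\prod S_i$ be the corresponding simply connected group. The homomorphism $S\to G$ is an isomorphism on $\pi_3$. A maximal compact subgroup $K_i$ of $S_i$ is semi-simple, and it is trivial exactly when $\fs_i\cong\mathfrak{sl}_2(\RR)$.

The group $G$ acts on $\fs_i$, viewed as an ideal of $\g/\operatorname{rad}\g$. Let $\phi_i\in H^4(BG,\ZZ)$ be the first Pontryagin class of this representation. Its real class comes from a non-zero multiple of the Killing form of $\fs_i$, so $\tau(\phi_i)\in L_{CS}(G)$. The Killing form is definite on $\fk_i$. Hence the $r$ elements $e(\phi_i)$ with $K_i\neq1$ are linearly independent.

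Let $\phi\in\ker\kappa$. By Lemma \ref{lem:ss}, its pull-back to $BS$ comes from an invariant form on $\fs$. Such a form is a sum of forms on the $\fs_i$. Each summand is a multiple of the Killing form plus, when $\fs_i$ is complex, a multiple of the imaginary part of the complex Killing form. That imaginary part vanishes on $\fk_i$. So $e(\phi)$ lies in the span of the $e(\phi_i)$. As $H^3(G,\ZZ)$ is finitely generated, (1) follows.

For (2) it is enough that every $\phi\in\ker\kappa$ has real class $[\omega_\Phi]$ for some $\Phi$. For compact $G$ this is the Chern-Weil isomorphism, and for semi-simple $G$ it is Lemma \ref{lem:ss}. For simply connected $G$ the map $e$ is injective, so $\phi$ is a real combination of the $\phi_i$. The remaining statements follow from Theorem \ref{thm:PW}.
\end{proof}

\begin{remark}
Both inclusions above can be strict.
\begin{enumerate}
\item For $G=SO_0(4,1)$ and $G=SU(2,2)$, the group $\im\tau$ has rank two while $L_{\rm mult}(G)$ has rank one.
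\item For $G=Sp(2n,\RR)$ with $n\ge2$ we have $K=U(n)$, and $H^3(G,\ZZ)=\ZZ$ is generated by $\tau(c_2)$. The invariant forms on $\g$ restrict to the multiples of $c_1^2-2c_2$. So every bundle gerbe has transgressive class, but only those of even class are multiplicative.
\item Let $H$ be the three dimensional Heisenberg group with centre $U(1)$, and put $G=(SU(2)\times H)/\ZZ_2$. Then $K=U(2)$ and $\dim G/K=2$. By the van Est isomorphism $\kappa=0$, so $L_{\rm mult}(G)=H^3(G,\ZZ)=\ZZ$. The centre of $\mathfrak h$ is spanned by a bracket $[X,Y]$, where $Y$ commutes with $\fk$. It is therefore orthogonal to $\fk$ for every invariant form. So the invariant forms restrict to the multiples of $c_1^2-4c_2$, and $L_{CS}(G)=4\ZZ$. In particular the generator is multiplicative, but no connection and curving place it in $\im\Psi$.
\end{enumerate}
\end{remark}

\section{Multiplicative models outside the image}\label{sec:sharp}

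We finish by showing that the conditions of Theorem \ref{thm:order} cannot be relaxed. In each example the class $\xi$ is not the image of any Chern-Simons theory, whatever its polynomial.

\begin{theorem}\label{thm:sharp}
In each of the following cases there are a Lie group $G$ of the stated kind and a class $\xi\in H^{2k-2}(G,\cD^{2k-2})$ which is multiplicative of order $j$ but does not lie in $\im\Psi$.
\begin{enumerate}
\item $k\ge2$ and $j=k-1$, with $G$ connected and solvable.
\item $k\ge2$ and $j=2k-1$, with $G$ disconnected.
\item $k=6$ and $j=2$, with $G$ connected and simply connected.
\item $k\ge3$ and $j=\max(2,k-2)$, with $G$ compact, connected and simple.
\item $k=2$ and $j=3$, with $G$ compact, semi-simple and disconnected.
\end{enumerate}
\end{theorem}

We shall use Cartan's theorem \cite{Car}: for semi-simple $\g$, the form $\omega_1(\Phi)$ vanishes if and only if $\Phi$ is a sum of products of invariant polynomials of positive degree. The first three cases rest on a counting argument.

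\begin{lemma}\label{lem:count}
Suppose that $H_{2k}(BG,\ZZ)$ is finitely generated and that the Chern-Weil map $I^k(G)\to H^{2k}(BG,\RR)$ is injective. Suppose also that some $\Phi$ has $\omega_1(\Phi)\ne0$, and that $\omega_\Phi$ vanishes on $H_{2k}(\cC^{(j)})$. Then some class which is multiplicative of order $j$ lies outside $\im\Psi$.
\end{lemma}

\begin{proof}
Only countably many polynomials have integer periods on $BG$. So the classes in $\im\Psi$ have only countably many curvatures. By Lemma \ref{lem:extend}, each real multiple $\lambda\Phi$ belongs to a multiplicative structure of order $j$. The curvatures $-\lambda\omega_1(\Phi)$ of the underlying classes are all distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Let $E_{ab}$ be the $k\times k$ matrix units, with indices modulo $k$. Let $\mathfrak d$ be the complex diagonal matrices, and put $\varsigma=\sum_aE_{a,a+1}$. Consider the algebra
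\[
\mathcal A=\bigoplus_{n=0}^k\epsilon^n\,\mathfrak d\,\varsigma^n\ \subset\ M_k\bigl(\CC[\epsilon]/(\epsilon^{k+1})\bigr).
\]
Let $\operatorname{tr}_k(X)$ be the coefficient of $\epsilon^k$ in the trace of $X$. It satisfies $\operatorname{tr}_k(XY)=\operatorname{tr}_k(YX)$.

The elements of $\mathcal A$ with unitary constant term form a connected solvable Lie group, in which $1+\epsilon^k\mathfrak d$ is central. Let $G$ be its quotient by the lattice of those $1+\epsilon^kZ$ for which $Z\in\mathfrak d$ has entries in $\ZZ[i]$. The unitary diagonal matrices and $1+\epsilon^k\mathfrak d$ generate a torus $T\subset G$ of dimension $3k$. The quotient $G/T$ is a Euclidean space, so $T\to G$ is a homotopy equivalence.

Let $X$ be an imaginary diagonal matrix with distinct entries. Then $\operatorname{ad}X$ is invertible on $\bigoplus_{0<n<k}\epsilon^n\mathfrak d\varsigma^n$, which is a complement of $\ft$ in $\g$. So the conjugates of $\ft$ contain an open subset of $\g$. An invariant polynomial is therefore determined by its restriction to $\ft$, and the Chern-Weil map is injective.

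Put $\Phi(X)=\operatorname{Re}\bigl(i^{1-k}\operatorname{tr}_k(X^k)\bigr)$. Then $\omega_1(\Phi)$ is a non-zero multiple of $\operatorname{Re}\bigl(i^{1-k}\operatorname{tr}_k(\theta^{2k-1})\bigr)$. Evaluate this form on the $2k-1$ vectors
\[
iE_{11},\ \epsilon E_{12},\ iE_{22},\ \epsilon E_{23},\ \dots,\ iE_{k-1,k-1},\ \epsilon E_{k-1,k},\ \epsilon E_{k1}.
\]
The only orderings whose product has non-zero trace are the $2k-1$ cyclic rotations of this one. They are even permutations, and each has $\operatorname{tr}_k=i^{k-1}$. Hence $\omega_1(\Phi)\ne0$.

On the abelian group $T$, the curvature of $\sum t_a\nabla_a$ is $\sum dt_a\wedge\nabla_a$. So $\omega_p$ vanishes on $T^p$ for $p<k$. The inclusion of $T$ induces an isomorphism on the homology of $\cC^{(k-1)}$, and thus $\omega_\Phi$ vanishes on $H_{2k}(\cC^{(k-1)})$. Lemma \ref{lem:count} applies.

\smallskip
(2) Keep $G$ and $\Phi$ from (1). The universal cover $\widetilde G$ is contractible, and it contains $C=\pi_1(G)\cong\ZZ^{3k}$ as a central subgroup. Let $\Gamma=(\ZZ^{2k})^{3k}$. Let $w\in H^2(\Gamma,C)$ have as its components the standard symplectic classes $w_1,\dots,w_{3k}$ of the $3k$ factors. Let $\widehat\Gamma$ be the central extension of $\Gamma$ by $C$ with class $w$, and put
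\[
G^\sharp=(\widetilde G\times\widehat\Gamma)/C,
\]
with $C$ embedded antidiagonally. Then $I^k(G^\sharp)=I^k(G)$, and $G^\sharp\to\Gamma$ is a homotopy equivalence.

The projection $G^\sharp\to G$ induces the map $B\Gamma\simeq BG^\sharp\to BG\simeq K(C,2)$ with class $\pm w$. The monomials of degree $k$ in the $w_a$ are linearly independent in $H^{2k}(\Gamma,\RR)$. So the Chern-Weil map of $G^\sharp$ is injective in degree $k$. Finally, for $G^\sharp$ we have $H_{2k}(\cC^{(2k-1)})=0$, because $B_{2k-1}\Gamma$ has dimension $2k-1$. Lemma \ref{lem:count} applies.

\smallskip
(3) Let $G$ be the simply connected group of the split real form of $\g_2$. Its maximal compact subgroup is $K=SU(2)\times SU(2)$. This has full rank, so the Chern-Weil map is injective. The invariant polynomials are generated in degrees two and six, and the generator $\Phi$ of degree six has $\omega_1(\Phi)\ne0$. The space $H^{12}(BK,\RR)$ is spanned by products of three classes of degree four. So $[\omega_\Phi]$ vanishes on $B_2G$, and Lemma \ref{lem:count} applies.

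\smallskip
(4) Choose a prime $\ell>k$. Put $N=\ell$ if $k=3$ and $N=\ell^k$ if $k\ge4$, and let $G=SU(N)/\ZZ_\ell$. Then $H^*(BG,\RR)=\RR[s_2,\dots,s_N]$ is the ring of invariant polynomials, where $s_n$ is the $n$-th power sum of the Chern roots for $SU(N)$.

Let $G'=(SU(N)\times U(1))/\ZZ_\ell$, a central extension of $G$ by $U(1)$. It has representations $V:(g,u)\mapsto ug$ and $L:(g,u)\mapsto u^\ell$. The kernel of $L$ is $SU(N)$. By the Leray-Hirsch theorem,
\[
H^*(BG',\ZZ)=\ZZ[t,c_2(V),\dots,c_N(V)],\qquad t=c_1(L),\quad c_1(V)=Nt/\ell .
\]
Let $P_n$ be the power sums of the Chern roots of $V$. Since $k<\ell$, the classes $t,P_2,\dots,P_k$ are polynomial generators over $\ZZ_{(\ell)}$ in degrees at most $2k$. The Chern roots for $SU(N)$ are those of $V$ minus $t/\ell$. So on $BG'$
\begin{equation}\label{eq:s}
s_n=\sum_{m=2}^n\binom nm\Bigl(-\frac t\ell\Bigr)^{n-m}P_m-(n-1)N\Bigl(-\frac t\ell\Bigr)^n .
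\end{equation}

We compare $BG$ with $BG'$ through the fibration $BG'\to BG\to K(\ZZ,3)$, as is done for projective unitary groups in \cite{Gu}. Let $R$ be $\ZZ_{(\ell)}$, $\QQ$ or $\FF_\ell$. Up to degree $2\ell$, the space $K(\ZZ,3)$ has the $R$-cohomology of $S^3$. The cohomology of $BG'$ is concentrated in even degrees. So the Serre spectral sequence gives exact sequences
\[
0\to H^{2n}(BG,R)\to H^{2n}(BG',R)\to H^{2n-2}(BG',R),\qquad n\le k.
\]
In these degrees, then, a class modulo $\ell$ on $BG$ is determined by its pull-back. Moreover, as the last group is torsion free for $R=\ZZ_{(\ell)}$, a rational class on $BG$ is $\ell$-integral as soon as its pull-back is. The reduction of $t$ modulo $\ell$ comes from $BG$, since $\pi_1(G')=\ZZ$ maps onto $\pi_1(G)=\ZZ_\ell$.

Put $\psi=\ell^2s_3$ if $k=3$, and $\psi=\ell^{k-2}s_k$ if $k\geq4$. By \eqref{eq:s} the class $\psi$ is $\ell$-integral, and so is $s_2$ when $k\ge4$. Modulo $\ell$ we find
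\[
\psi\equiv2t^3\quad(k=3),\qquad\qquad \psi\equiv\pm\binom k2s_2\,t^{k-2}\quad(k\ge4).
\]
In both cases $\psi$ is, modulo $\ell$, a product of $j+1$ classes of positive degree on $BG$. It therefore vanishes modulo $\ell$ on $B_jG$.

Choose an integer $\nu$ prime to $\ell$ such that $\nu\psi$ is integral, and put $\Phi=\nu\psi/\ell$. Then $\omega_\Phi$ has integer periods on $\cC^{(j)}$. By Lemma \ref{lem:extend} there is a class $\xi$, multiplicative of order $j$, with curvature $-\omega_1(\Phi)$.

Suppose that $\xi=\Psi(d)$, and let $\Phi'$ be the polynomial of $d$. It has integer periods, and $\omega_1(\Phi')=\omega_1(\Phi)$. By Cartan's theorem
\[
\Phi'=\Phi+\sum_Ia_Is_I,
\]
where the $s_I$ are monomials in at least two of the $s_n$.

If $k=3$ there are no such monomials. The coefficient of $t^3$ in $\Phi'$ is then $2\nu/\ell$, contradicting integrality.

If $k\ge4$, setting $t=0$ turns $s_n$ into $P_n$, so every $a_I$ lies in $\ZZ_{(\ell)}$. Consider the coefficient of $P_2t^{k-2}$. Each contribution to it from $s_I$ uses the last term of \eqref{eq:s} at least once. It therefore lies in $N\ell^{2-k}\ZZ\subset\ZZ$. The contribution from $\Phi$ is $\pm\nu\binom k2/\ell$. So $\Phi'$ is not $\ell$-integral, again a contradiction.

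\smallskip
(5) Let $\Gamma=(\ZZ_2)^4$, and let $a_1,\dots,a_4$ be a basis of $H^1(\Gamma,\ZZ_2)$. Let $\widehat\Gamma$ be the central extension of $\Gamma$ by $\ZZ_2$ with class $w=a_1a_2+a_3a_4$. Put $G=(SU(2)\times\widehat\Gamma)/\ZZ_2$, and let $\Phi$ be the second Chern polynomial of $SU(2)$.

The class of $\omega_\Phi$ in $H^4(BG,\RR/\ZZ)$ vanishes on $BSU(2)$, which is 3-connected. By the Serre spectral sequence it is pulled back from $B\Gamma$. It therefore vanishes on $B_3G$, and we obtain a class $\xi$ which is multiplicative of order three. The space $I^2(G)$ is one dimensional, so a theory mapping to $\xi$ would have polynomial $\Phi$.

It remains to see that $\Phi$ has a non-integral period, for which we use a twisted bundle on the four-torus in the manner of 't~Hooft \cite{tH}. The group $G$ is the double cover of $SO(3)\times\Gamma$ classified by $w_2+w$. Let $y_1,\dots,y_4$ be a basis of $H^1(T^4,\ZZ)$. Take the $SO(3)$-bundle $L\oplus\RR$ with $c_1(L)=y_1y_2+y_3y_4$, and the $\Gamma$-bundle with $a_n=y_n$ modulo $2$. Together they lift to a $G$-bundle. On it, $\Phi=-p_1/4=-c_1(L)^2/4$ has period $\pm\frac12$.
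\end{proof}

\begin{remark}
Cases (1) and (2) show that the orders $k$ and $2k$ in Theorem \ref{thm:order} are optimal for every $k$. Case (3) shows that Corollary \ref{cor:sc} does not extend to dimension $10$. By case (4), the Polyakov-Wiegmann formula does not characterise $\im\Psi$ for compact simple groups in any even dimension above two. By case (5), connectedness cannot be omitted from Theorem \ref{thm:PW} even for compact groups.

We have not found the optimal order within every subclass of groups. For compact connected groups and $k\ge4$ our results show that it is $k-1$ or $k$, and we do not decide which. Nor do we claim that $\lfloor k/2\rfloor$ is optimal for simply connected groups when $k$ is large.
\end{remark}

\end{document}
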